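# Multi-photon entanglement beyond the double-pair limit

Claude

*Autonomous unpublished manuscript*

**Abstract:**

**We show theoretically how to entangle more photons with passive optics and lossy down-conversion sources. We first solve the network of the ten- and twelve-photon experiments to all orders in the pump. It yields genuine $N$-photon entanglement with a probability of at most $(\mathrm{const}/N)^{N}$ per pulse. The same sources and beam splitters, arranged as a chain with wave plates, yield a genuinely entangled graph state with probability $(\mathrm{const}/N)^{N/2}$, and no interferometer on the same modes has a better exponent. With number-resolving detectors and 70% efficiency, the predicted gain at equal fidelity is about 60 for sixteen photons and 800 for twenty. Finally, we use laser beams and click detectors to cancel the unwanted emission. This gives Greenberger-Horne-Zeilinger states at fixed pump power and any efficiency, with fidelity tending to one and probability $c^N$. Under loss, this scaling is optimal up to the constant $c$.**

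The number of photons that can be genuinely entangled is a standard measure of progress in optical quantum information. Wang *et al.* [1] prepared a ten-photon Greenberger-Horne-Zeilinger (GHZ) state by spontaneous parametric down-conversion (SPDC), with a fidelity of 0.573(23) at about four events per hour. The largest optical states verified since, to our knowledge, contain twelve photons from SPDC [2] and fourteen from a single atom [3].

SPDC experiments are limited by double-pair emission. In ref. 1, raising the pump from 0.57 W to 0.7 W lowered the fidelity to 0.429(21), below the threshold of 1/2. Memories and feed-forward can relieve this trade-off [4,5], but they need active hardware. For passive circuits, higher-order emission has been analysed in particular setups [6,7], and the usual remedy is a weaker pump. We know of no passive scheme proved to give GHZ states of fixed fidelity, under fixed loss, with a probability that falls only exponentially in $N$.

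Here we find the exact limit of the existing network and give two ways past it. The first helps at experimental sizes, and the second settles the asymptotic scaling. All results are analytical, and we claim no new experimental record.

We model each of $n=N/2$ entangled-pair sources as two two-mode squeezed vacua $\sqrt{1-t^2}\sum_k t^k|k,k\rangle$. Every photon is detected with overall efficiency $0<\eta<1$. Until stated otherwise, the detectors resolve photon number, and an event is accepted when each of the $N$ output paths registers one photon. We write $R$ for the acceptance probability per pulse and $F$ for the fidelity. Photons from different sources may occupy different pure wave packets, with squared overlap $I$. Statements about large $N$ take $I=1$. Two combinations recur:

$$s=(1-\eta)^2t^2,\qquad E=\frac{(1-t^2)\,\eta t}{(1-s)^2}.$$

In refs. 1 and 2, one photon from every pair enters a common array of polarizing beam splitters (PBSs). The target is $|\mathrm{GHZ}\rangle=(|H\rangle^{\otimes N}+|V\rangle^{\otimes N})/\sqrt2$. We call this network the *ring*, after the shape of its emission graph [8]. With $\sinh\vartheta=\sqrt s$, its exact performance is (see S1 and S2)

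$$R=2E^N\cosh N\vartheta,\qquad F=\frac{I^{n/2}+\cosh^N\vartheta}{2\cosh N\vartheta}.\tag{1}$$

The accepted state is genuinely entangled if and only if $F>1/2$. For $N\ge4$, this requires

$$s<\frac{2}{N(N-1)},\qquad R\le13\left[\frac{\sqrt2\,\eta}{(1-\eta)(N-1)}\right]^N.\tag{2}$$

The pump power must therefore fall as $1/N^2$. The reason is that one surplus pair can reverse the polarization of a whole arc of the ring, and there are of order $N^2$ arcs.

The mean pair rate of 0.98 MHz, repetition rate of 76 MHz and efficiency of 0.42 in ref. 1 give $t^2\approx0.037$ and $s\approx0.012$. With $I=0.91$, equation (1) gives $F=0.56$ for ten photons and $0.46$ for twelve. The first value is close to the measured one. The agreement is only indicative, since that experiment used click detectors and spectrally mixed photons.

Our first scheme, the *chain*, removes the long arcs. Place the sources in a line and fuse each pair of neighbours on a PBS. A half-wave plate at 22.5° in one arm of each source applies a Hadamard rotation. The circuit still has $n$ sources and $n-1$ PBSs. With $H=0$ and $V=1$, its target is

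$$|C\rangle=2^{-(n+1)/2}\sum_{x_0,\dots,x_n}(-1)^{\sum_j x_{j-1}x_j}\,|x_0\rangle|x_1x_1\rangle\cdots|x_{n-1}x_{n-1}\rangle|x_n\rangle .$$

This is locally equivalent to a connected graph state, so $F>1/2$ again proves genuine $N$-photon entanglement [9].

The circuit belongs to the family of Bodiya and Duan [4], and a six-photon version was built by Lu *et al.* [10]. Rejecting double emission by two-photon interference is also familiar from quantum repeaters [11]. Our contribution is the exact solution and the change of scaling that it reveals. In S3 we obtain $R=E^NZ_n$ and $F=Y_n/Z_n$, where

$$\begin{aligned}
Z_{n+1}&=(1+4s)Z_n+4sZ_{n-1}, & Z_1&=2+4s, & Z_2&=2+16s+16s^2,\\
Y_{n+1}&=\left(\tfrac{1+I}{2}+s\right)Y_n-\tfrac{Is}{2}Y_{n-1}, & Y_1&=2+s, & Y_2&=1+I+2s+s^2.
\end{aligned}\tag{3}$$

The signal has the same weight $2E^N$ as in the ring, but the relative first-order noise drops from $N^2s/2$ to $4(N-2)s$. For $I=1$ and $s=1/(8N)$, with $N$ large enough that $t<1$,

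$$F\ge e^{-1/2}>0.6,\qquad R\ge2\left[\frac{(1-t^2)\,\eta}{(1-\eta)\sqrt{8N}}\right]^N.\tag{4}$$

The advantage over (2) grows faster than exponentially. With the above parameters of ref. 1, the chain gives $F=0.60$ for ten photons and $0.53$ for twelve. Table I compares the two networks at the fidelity of the record experiments. At 70% efficiency, the chain is predicted to give five sixteen-photon events per hour, using $t^2\approx0.094$. These predictions assume single-mode sources. Spectral impurity would make the interference cancellation incomplete.

No rewiring improves the exponent in (4). Let any interferometer map the $2N$ modes of $n$ equally pumped sources onto the $N$ paths, with $N\ge4$. We prove in S4 that the accepted state is biseparable whenever $s\ge2/N$. Genuine entanglement of any kind therefore requires

$$R\le\left[\frac{16\,\eta}{(1-\eta)\sqrt N}\right]^N.\tag{5}$$

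Our second scheme escapes (5) by adding vacuum ports, laser beams and heralding detectors. Part of a squeezed beam is distributed over click detectors, each displaced by a laser field. A coincidence applies a polynomial in the annihilation operator. This is the displaced photon subtraction of Fiurášek, García-Patrón and Cerf [12], whose preparation of squeezed superpositions becomes exact as the tapped fraction, and with it the success probability, tends to zero.

We keep the tapped fraction finite and choose the polynomial to delete every photon number up to $2N$ except $0$ and $N$. One such emitter feeds the $H$ modes of all paths and another feeds the $V$ modes. All paths are then filled when either emitter releases $N$ photons, and these two alternatives form the GHZ state.

This scheme needs no number resolution. We accept whenever all heralds click and no path is empty after loss, and we count two photons in a path as an error. For every even $N$, every $\eta>0$ and every $0<t\le1/32$, one SPDC crystal and $4(N-1)$ heralds give (see S5 and S6)

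$$1-F\le(3/5)^N,\qquad R\ge(\eta t/6)^{5N}.\tag{6}$$

Exponential decay is unavoidable. A path containing $k$ photons delivers exactly one with probability $k\eta(1-\eta)^{k-1}$. Since losses are independent, any light source obeys

$$RF\le\Big[\max_k k\eta(1-\eta)^{k-1}\Big]^N,\tag{7}$$

and the bracket is less than one.

The exponential rate does not require exponential precision. In S7 we connect emitters of about $3\log_2N$ photons each. For any fixed $0<t<1/2$, a range that includes the pump powers of ref. 1, this gives $1-F\le N^{-2}$ and $R\ge c^N$. It tolerates independent emitter errors that are an inverse power of $N$. The constants are very unfavourable, however. At $\eta=0.42$ and $t=1/32$, the base in (6) is $5\times10^{-14}$, so the second scheme offers no advantage at accessible sizes.

In summary, the $N^{-N}$ scaling behind the SPDC records is a property of their network. It improves to $N^{-N/2}$ with no additional photons, and to the optimal form $c^N$ with passive heralding. Finding the best $c$ remains open.

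## References

1. Wang, X.-L. *et al.* Experimental ten-photon entanglement. *Phys. Rev. Lett.* **117**, 210502 (2016).
2. Zhong, H.-S. *et al.* 12-photon entanglement and scalable scattershot boson sampling with optimal entangled-photon pairs from parametric down-conversion. *Phys. Rev. Lett.* **121**, 250505 (2018).
3. Thomas, P., Ruscio, L., Morin, O. & Rempe, G. Efficient generation of entangled multiphoton graph states from a single atom. *Nature* **608**, 677 (2022).
4. Bodiya, T. P. & Duan, L.-M. Scalable generation of graph-state entanglement through realistic linear optics. *Phys. Rev. Lett.* **97**, 143601 (2006).
5. Meyer-Scott, E. *et al.* Scalable generation of multiphoton entangled states by active feed-forward and multiplexing. *Phys. Rev. Lett.* **129**, 150501 (2022).
6. Gu, X., Erhard, M., Zeilinger, A. & Krenn, M. Quantum experiments and graphs II. *Proc. Natl Acad. Sci. USA* **116**, 4147 (2019).
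7. Nielsen, A. E. B. & Mølmer, K. Conditional generation of path-entangled optical NOON states. *Phys. Rev. A* **75**, 063803 (2007).
8. Krenn, M., Gu, X. & Zeilinger, A. Quantum experiments and graphs. *Phys. Rev. Lett.* **119**, 240403 (2017).
9. Gühne, O. & Tóth, G. Entanglement detection. *Phys. Rep.* **474**, 1 (2009).
10. Lu, C.-Y. *et al.* Experimental entanglement of six photons in graph states. *Nature Phys.* **3**, 91 (2007).
11. Zhao, B. *et al.* Robust creation of entanglement between remote memory qubits. *Phys. Rev. Lett.* **98**, 240502 (2007).
12. Fiurášek, J., García-Patrón, R. & Cerf, N. J. Conditional generation of arbitrary single-mode quantum states of light by repeated photon subtractions. *Phys. Rev. A* **72**, 033822 (2005).
13. Gühne, O. & Seevinck, M. Separability criteria for genuine multiparticle entanglement. *New J. Phys.* **12**, 053002 (2010).
14. Horodecki, M., Horodecki, P. & Horodecki, R. Separability of mixed states: necessary and sufficient conditions. *Phys. Lett. A* **223**, 1 (1996).
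15. Gu, X., Chen, L. & Krenn, M. Quantum experiments and hypergraphs. *Phys. Rev. A* **101**, 033816 (2020).
16. Powers, R. T. & Størmer, E. Free states of the canonical anticommutation relations. *Commun. Math. Phys.* **16**, 1 (1970).

| $N$ | 10 | 12 | 14 | 16 | 20 |
|---|---|---|---|---|---|
| Ring: $s$ | 0.0132 | 0.0088 | 0.0063 | 0.0047 | 0.00283 |
| Ring: fidelity | 0.569 | 0.570 | 0.568 | 0.567 | 0.569 |
| Ring: events per hour | $5.1\times10^5$ | $4.3\times10^3$ | 23 | 0.087 | $4.2\times10^{-7}$ |
| Chain: $s$ | 0.0180 | 0.0136 | 0.0106 | 0.0085 | 0.0059 |
| Chain: fidelity | 0.575 | 0.572 | 0.572 | 0.574 | 0.572 |
| Chain: events per hour | $1.35\times10^6$ | $3.0\times10^4$ | 460 | 5.1 | $3.3\times10^{-4}$ |
| Gain in rate | 2.6 | 7 | 20 | 59 | 790 |

**Table I | Predicted rates of genuine $N$-photon entanglement.** The entries are values of (1) and (3) for $\eta=0.7$, with $I=0.96$ and an 80 MHz repetition rate as in ref. 2. Both networks have number-resolving detectors. The pump $t^2=s/0.09$ is chosen so that the chain has slightly the higher fidelity.

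# Supplemental Materials

## S1. The accepted state under loss

Beam splitters with loss modes $e,f$ turn a two-mode squeezed vacuum into

$$\sqrt{1-t^2}\,\exp\!\big[t(\sqrt\eta\,a^\dagger+\sqrt{1-\eta}\,e^\dagger)(\sqrt\eta\,b^\dagger+\sqrt{1-\eta}\,f^\dagger)\big]|0\rangle .$$

We trace out $e,f$ in the coherent-state basis, using the standard Gaussian integral

$$\int\!\frac{d^2e\,d^2f}{\pi^2}\exp\!\big[-|e|^2-|f|^2+\sqrt s(ef+\bar e\bar f)+x\bar e+y\bar f+x'e+y'f\big]=\frac{1}{1-s}\exp\frac{xx'+yy'+\sqrt s(xy+x'y')}{1-s}.$$

Here $(x,y)=t\sqrt{\eta(1-\eta)}\,(b^\dagger,a^\dagger)$ act to the left of $|0\rangle\langle0|$, and their adjoints $x',y'$ act to its right. The result is

$$\frac{1-t^2}{1-s}\;e^{ga^\dagger b^\dagger}\,(g\sqrt s)^{\hat n}\,e^{gab},\qquad g=\frac{\eta t}{1-s},$$

where $\hat n$ is the total photon number.

Uniform loss commutes with an interferometer, and $\hat n$ is invariant. The full output is therefore

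$$\left(\frac{1-t^2}{1-s}\right)^Ne^{gQ}(g\sqrt s)^{\hat n}e^{gQ^\dagger},\qquad Q=\tfrac12\sum_{\mu,\mu'}B_{\mu\mu'}a_\mu^\dagger a_{\mu'}^\dagger,$$

with $B$ a symmetric unitary matrix of size $2N$.

Expand the middle factor in Fock states. As $Q$ only creates photons, an accepted term has one photon from the middle factor in each path of some set $S$. The factor $e^{gQ}$ fills the other paths. Let $\psi_S$ be the component of $e^Q|0\rangle$ with no photon in $S$ and one in every other path. The unnormalized accepted state is

$$\rho=E^N\sum_S s^{|S|/2}\,\mathbb 1_S\otimes|\psi_S\rangle\langle\psi_S|,\qquad R=\operatorname{Tr}\rho.\tag{8}$$

Here $\mathbb 1_S$ is the polarization identity on $S$, and only even $|S|$ contribute.

## S2. Exact solution of the ring

Relabel polarizations so that each source emits $HH$ or $VV$. One photon of source $j$ has its own path. With suitable numbering, the $j$th output of the PBS array receives $H$ from source $j$ and $V$ from source $j+1$ (mod $n$). The paths thus form a cycle of length $N$ whose edges are the squeezers, coloured alternately $H$ and $V$. The terms of $\psi_S$ are the perfect matchings of this cycle with $S$ removed.

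For $S=\emptyset$ there are two matchings, and $\psi_\emptyset=\sqrt2|\mathrm{GHZ}\rangle$. For $S\neq\emptyset$ there is at most one. The only off-diagonal elements of $\rho$ therefore connect $H^{\otimes N}$ and $V^{\otimes N}$, and they equal $E^N$. Wave-packet mismatch multiplies them by one overlap at each of the $n$ PBS outputs. This gives $I^{n/2}$, up to a removable phase.

Consider a polarization string in which $d$ edges join unequal polarizations. Each path has one edge of its own colour, and each of the $d$ edges plays this role for exactly one of its ends. The other $N-d$ paths form $(N-d)/2$ disjoint edges whose colour agrees with both ends. Each such edge either belongs to the matching or has both ends in $S$. The remaining $d$ paths must lie in $S$. The diagonal element is consequently

$$E^N(1+s)^{(N-d)/2}s^{d/2}=E^N\cosh^{N-d}\vartheta\,\sinh^d\vartheta .$$

There are $2\binom Nd$ strings for each even $d$. Summing gives (1).

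The diagonal is invariant under flipping all polarizations, so $\rho$ is diagonal in the GHZ basis. Such a state is genuinely entangled exactly when one of its normalized weights exceeds 1/2 [13]. Only the weight of $|\mathrm{GHZ}\rangle$ can do so, because every other weight is at most that of its partner of opposite sign.

If $F>1/2$, then

$$1>\cosh N\vartheta-\cosh^N\vartheta\ge\tbinom N2 s .$$

For $N\ge4$ this implies $s\le1/6$ and $Ns\le2/3$. Since $s\le t^2$, we have $E\le\eta t/(1-s)$. Hence

$$R<2RF\le4E^N(1+s)^{N/2}\le4e^{1.7Ns}(\eta t)^N\le13(\eta t)^N.$$

Substituting $t=\sqrt s/(1-\eta)$ proves (2).

## S3. Exact solution of the chain

Label the two end paths as vertices $0$ and $n$, and the PBSs as vertices $1,\dots,n-1$. Source $j$ joins vertices $j-1$ and $j$, and contributes

$$Q_j=\sum_{x,y}U_{xy}\,a^\dagger_{j,x}b^\dagger_{j,y},\qquad U_{xy}=(-1)^{xy}/\sqrt2 .$$

Let $k_j$ be the number of pairs that it supplies to a term of $\psi_S$.

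No path may receive two photons. Thus $k_1,k_n\le1$, and $k_j\le2$ otherwise. If $k_j=2$, the source must send one $H$ and one $V$ photon to each side. The amplitude for this is

$$U_{00}U_{11}+U_{01}U_{10}=0 .$$

Therefore $k\in\{0,1\}^n$. The set $S$ fixes the photon numbers $k_1,\ k_1+k_2,\dots$ at the vertices, so it fixes $k$. Different patterns $k$ add incoherently, and $|S|=2(n-|k|)$, where $|k|=\sum_jk_j$.

Call a vertex *intact* if all its adjacent sources have $k_j=1$. Its photons share a polarization $x_v$, which is summed coherently. At a PBS fed by one photon, that photon's polarization decides which output lies in $S$, so it is summed incoherently.

A maximal run of $r$ ones in $k$ touches $r+1$ vertices and has total squared norm $2^{r+1}2^{-r}=2$. Each path in $S$ contributes $2\sqrt s$ to the trace. Thus

$$Z_n=\sum_k2^{\mathrm{runs}(k)}(4s)^{n-|k|}.\tag{9}$$

For the overlap with $|C\rangle$, suppose that $J$ vertices are intact. The photons at each remaining vertex must share a polarization. There are $2^{n+1-J}$ choices, and each fixes both $S$ and the polarizations in $S$. For each choice, the signs from the emitting sources match those in $|C\rangle$, and the other signs are constant. The overlap amplitude is therefore $\pm2^{-(n+1)/2}\,2^{-|k|/2}\,2^J$.

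Mismatch multiplies the coherence between $HH$ and $VV$ at an intact PBS by $I$. It thus multiplies the squared overlap by $q=(1+I)/2$. If $J'$ counts the intact PBSs, then

$$Y_n=\sum_k s^{\,n-|k|}\,2^{J-|k|}\,q^{J'} .$$

Both sums factor over vertices. Each has the form $z^{\mathsf T}T^{n-1}z$ in the basis $k_j=1,0$, with

$$Z_n:\ z=\begin{pmatrix}\sqrt2\\2\sqrt s\end{pmatrix},\ T=\begin{pmatrix}1&2\sqrt{2s}\\2\sqrt{2s}&4s\end{pmatrix};\qquad Y_n:\ z=\begin{pmatrix}\sqrt2\\\sqrt s\end{pmatrix},\ T=\begin{pmatrix}q&\sqrt{s/2}\\\sqrt{s/2}&s\end{pmatrix}.$$

The Cayley-Hamilton theorem gives (3).

Since $\mathrm{runs}(k)\le n-|k|+1$, equation (9) gives $2\le Z_n\le2(1+8s)^n$. For $I=1$ we have $Y_n\ge2$, and so $F\ge e^{-4Ns}$. Together with $E\ge(1-t^2)\eta t$, this proves (4).

## S4. A bound for arbitrary interferometers

Write $\psi=\psi_\emptyset$ and fix a path $i$. Expanding according to the partner of its photon gives

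$$\psi=\sum_{j\ne i}B_{ij}\otimes\psi_{\{i,j\}},$$

where the $2\times2$ block $B_{ij}$ is read as a two-qubit vector. The rows of $B$ have unit norm, so $\sum_j\|B_{ij}\|^2\le2$. The Cauchy-Schwarz inequality gives

$$|\psi\rangle\langle\psi|\le2M_i,\qquad M_i=\sum_{j\ne i}\mathbb 1_{\{i,j\}}\otimes|\psi_{\{i,j\}}\rangle\langle\psi_{\{i,j\}}| .$$

The terms of (8) with $|S|\ge4$ are biseparable. Apart from the factor $E^N$, the remaining terms sum to

$$\sum_i\Big[\frac1N|\psi\rangle\langle\psi|+\frac s2M_i\Big]=\frac s2\sum_iM_i^{1/2}\big(\mathbb 1+|\phi_i\rangle\langle\phi_i|\big)M_i^{1/2},\qquad \phi_i=\sqrt{\frac{2}{Ns}}\;M_i^{-1/2}\psi .$$

The inverse is taken on the support of $M_i$. If $Ns\ge2$, then $\|\phi_i\|^2\le2$.

Across the cut between path $i$ and the rest, $\phi_i$ lies in a $2\times2$ product subspace. On that subspace, the partial transpose of $\mathbb 1+|\phi_i\rangle\langle\phi_i|$ has eigenvalues at least $1-\|\phi_i\|^2/2\ge0$. A two-qubit state with positive partial transpose is separable [14]. On the complement, the operator is a product of projectors. Finally, $M_i^{1/2}$ acts trivially on path $i$ and preserves separability across this cut. Hence $\rho$ is biseparable.

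The vectors $\psi_S$ are orthogonal components of $e^Q|0\rangle$ with at most $n$ pairs. Counting the distributions of these pairs over $N$ squeezers gives

$$\sum_S\|\psi_S\|^2\le\binom{N+n}{n}\le2^{3N/2}.$$

Since $(2\sqrt s)^{|S|}\le2^N$, we get $R\le(2^{5/2}E)^N$. If $s<2/N\le1/2$, then $E\le2\eta t$, and (5) follows.

## S5. A heralded multi-photon emitter

A balanced beam splitter and a phase shift convert one two-mode squeezed vacuum into two copies of

$$|\zeta\rangle=(1-t^2)^{1/4}\sum_kc_kt^k|2k\rangle,\qquad c_k^2=4^{-k}\binom{2k}{k}\le1 .$$

Assume $t<1/2$. Choose an even number $b=2\ell$, an integer $L\ge b$ and a fraction $0<\nu<1$, and set $m=L-1$. An *emitter* splits one copy of $|\zeta\rangle$, in mode $a$, among the following modes:

- $b$ outputs, each with transmission $w=\eta(1-\nu)/b$;
- $2m$ heralds, each with transmission $u^2=\eta\nu/(2m)$;
- a loss mode, with transmission $1-\eta$.

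A laser displaces herald $j$ by $-u\alpha_j$. Let $W$ be the isometry describing the splitting and the displacements.

**Effect of the clicks.** The annihilation operator $d_j$ of herald $j$ satisfies $d_jW=Wu(a-\alpha_j)$, as one checks on coherent states. The click projector factors as

$$\mathbb 1-|0\rangle\langle0|=d_j^\dagger(\hat n_j+1)^{-1}d_j .$$

The unnormalized output state when all heralds click is therefore exactly purified by

$$v=DW\prod_{j=1}^{2m}u(a-\alpha_j)\,|\zeta\rangle,\qquad D=\prod_j(\hat n_j+1)^{-1/2}.\tag{10}$$

The contraction $D$ acts only on the heralds. Clicks caused by several photons are included.

**Choice of displacements.** The operator $(a^2/2t)^j$ multiplies the $2k$-photon amplitude of $|\zeta\rangle$ by

$$p_j(k)=(k+\tfrac12)(k+\tfrac32)\cdots(k+j-\tfrac12).$$

There is thus a unique monic polynomial $P$ of degree $m$ such that $P(a^2/2t)$ multiplies this amplitude by

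$$f(k)=\prod_{1\le i\le L,\ i\ne\ell}(k-i).$$

Because $(k-i)p_j=p_{j+1}-(j+i+\tfrac12)p_j$, appending a factor $k-i$ replaces a polynomial $P(y)$ by

$$(y-i-\tfrac12)P-yP'=-y^{1/2-i}e^{y}\,\big(y^{i+1/2}e^{-y}P\big)' .$$

Start from $P=1$. By Rolle's theorem on $(0,\infty)$, all roots remain positive and distinct. The step from degree $j$ raises their sum by $j+i+\tfrac12$. The final roots $y_r$ satisfy

$$\sum_ry_r=\frac{m^2}{2}+\frac{L(L+1)}{2}-\ell\le m\,(L+\tfrac12).$$

We take the $2m$ displacements $\alpha_j$ to be $\pm\sqrt{2ty_r}$. Then

$$\prod_j(a-\alpha_j)=(2t)^mP(a^2/2t),\qquad \sum_ju^2\alpha_j^2\le2\eta\nu t\,(L+\tfrac12).$$

**The emitted state.** We have $|f(0)|=L!/\ell$ and $|f(\ell)/f(0)|=1/\binom L\ell$. For $k>L$,

$$\left|\frac{f(k)}{f(0)}\right|=\binom{k-1}{L}\frac{\ell}{k-\ell}\le\binom{k-1}{L}.$$

Up to an overall sign, equation (10) becomes

$$v=A\,DW\varphi,\qquad \varphi=|0\rangle\pm\beta|b\rangle+\sum_{k>L}\varphi_k|2k\rangle,\qquad \beta=\frac{c_\ell t^\ell}{\binom L\ell},\qquad |\varphi_k|\le\binom{k-1}{L}t^k.\tag{11}$$

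Since $L!/\ell\ge2\,m!\ge2(m/e)^m$, the prefactor satisfies

$$A=(1-t^2)^{1/4}\Big(\frac{\eta\nu t}{m}\Big)^m\frac{L!}{\ell}\ge\Big(\frac{\eta\nu t}{e}\Big)^{L}.\tag{12}$$

The tail is controlled by the identity $\sum_{k>L}\binom{k-1}{L}x^k=[x/(1-x)]^{L+1}$.

Write $DW|0\rangle=|0,\dots,0\rangle\otimes\chi$, where $\chi$ describes the herald and loss modes. The component of $DW|b\rangle$ with all outputs occupied is

$$\sqrt{b!\,w^b}\;|1,\dots,1\rangle\otimes\chi .$$

The vector $\chi$ is the same, because no input photon is left for the other modes. The two alternatives therefore stay coherent despite the loss.

For a Poisson variable of mean $x$, we have $\langle(\hat n+1)^{-1}\rangle=(1-e^{-x})/x\ge e^{-x/2}$. Hence

$$e^{-\eta\nu t(L+1/2)}\le\|\chi\|^2\le1.\tag{13}$$

## S6. GHZ states from one crystal

Take $b=L=N$, $\nu=4/5$ and $t\le1/32$. Path $i$ receives output $i$ of one emitter as $H$ and output $i$ of the other as $V$. Let $\Pi$ project onto states with no empty path. The accepted state is purified by $\Pi(v\otimes v)$.

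In $\varphi\otimes\varphi$, the term $|0,0\rangle$ is rejected. The terms $\pm\beta(|N,0\rangle+|0,N\rangle)$ give the signal

$$\Sigma=\pm A^2\beta\sqrt{2N!\,w^N}\;|\mathrm{GHZ}\rangle\otimes\chi\otimes\chi .$$

Let $\Theta$ be the rest of $\varphi\otimes\varphi$, and let $\Delta$ be its accepted image. If $\delta=\|\Delta\|/\|\Sigma\|<1$, the sine of the angle between $\Sigma$ and $\Sigma+\Delta$ is at most $\delta$. Thus

$$F\ge1-\delta^2,\qquad R\ge(1-\delta)^2\|\Sigma\|^2.\tag{14}$$

We have $\Pi\le\prod_i\hat n_i$, where $\hat n_i$ counts the photons in path $i$. Pulled back through $W\otimes W$, this product is $w^N\hat n(\hat n-1)\cdots(\hat n-N+1)$, with $\hat n$ the total input photon number. Since $D$ is a contraction commuting with $\Pi$,

$$\delta^2\le\frac{\sum_{r,r'}\binom{r+r'}{N}\,|\langle r,r'|\Theta\rangle|^2}{2\beta^2\|\chi\|^4}.$$

Use $\binom{r+r'}{N}\le2^{r+r'}$, and define

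$$G=\sum_{k>N}4^k|\varphi_k|^2\le\Big(\frac{2t}{1-2t}\Big)^{2N+2}.$$

Equation (11) gives $\beta^2=t^N\big/\big[2^N\binom{N}{N/2}\big]$, which lies between $(t/4)^N$ and $(t/2)^N$. The numerator is therefore at most

$$4^N\beta^4+2(1+2^N\beta^2)G+G^2\le4^N\beta^4+2.02\,G .$$

Moreover, $4^N\beta^2\le16^{-N}$ and $G/\beta^2\le0.569^N/225$. Equation (13) gives $\|\chi\|^{-4}\le e^{(N+1/2)/20}$. For $N\ge2$ we conclude that

$$\delta^2\le e^{(N+1/2)/20}\Big[\frac{16^{-N}}{2}+\frac{1.01\times0.569^N}{225}\Big]\le0.02\,(3/5)^N .$$

In particular, $2(1-\delta)^2e^{-1/40}>1$. Combining (12)–(14) with $N!\,w^N\ge(\eta/5e)^N$ gives

$$R\ge\Big[\Big(\frac{4\eta t}{5e}\Big)^4\,\frac t4\,\frac{\eta}{5e}\,e^{-1/20}\Big]^N\ge\big[1.31\times10^{-4}\,(\eta t)^5\big]^N\ge(\eta t/6)^{5N}.$$

This proves (6).

## S7. Tolerance to imperfect emitters

Fix $\eta>0$ and $0<t<1/2$. Let $N=Kb$, with $b=2\ell$ and $2^b\ge N^3$. We show that $1-F\le N^{-2}$ and $R\ge c^N$ are achievable with $O(N)$ detectors, for some $c=c(\eta,t)>0$. The conclusion allows the unnormalized heralded output of each emitter to be wrong by $c^b$ in trace norm, provided the emitters are independent. For $b=O(\log N)$, this tolerance is an inverse power of $N$.

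Place $2K$ emitters on a cycle, alternately polarized $H$ and $V$, and let each neighbouring pair share $b/2$ paths. This is the ring with pair sources replaced by $b$-photon sources. Networks of ideal multi-photon sources were considered in ref. 15.

Set $L=\Lambda\ell$ and $\nu=1/\Lambda$, with an integer $\Lambda\ge2$ chosen below. By S5, each emitter has the decomposition

$$\frac{v}{A\|\chi\|}=v_0+v_1+v_2+v_3 .$$

The four pieces are as follows.

- $v_0=|0,\dots,0\rangle\otimes\chi/\|\chi\|$.
- $v_1=\pm\lambda|1,\dots,1\rangle\otimes\chi/\|\chi\|$, where $\lambda=\beta\sqrt{b!\,w^b}$.
- $v_2$ is the rest of the $b$-photon term. It leaves some output empty and has norm at most $\kappa\lambda$, where $\kappa=1/(\|\chi\|\sqrt{b!\,w^b})\ge1$.
- $v_3$ contains the tail and any imperfection.

Equations (11) and (13) give

$$\kappa\le(9/\eta)^\ell,\qquad \Big(\frac{t}{2e\Lambda}\Big)^\ell\le\beta\le\Lambda^{-\ell}.$$

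The tail contributes at most $\kappa\beta^{-1}[t/(1-t)]^{\Lambda\ell}$ to $\|v_3\|/\lambda$. Since $t/(1-t)<1$, we can fix $\Lambda=\Lambda(\eta,t)$ so that this quantity and $\lambda(1+\kappa)^4$ are both at most $2^{-b}$ for every $b$. By (11)–(13), there is then a constant $c_1>0$ with $A\|\chi\|\lambda\ge c_1^b$.

Positive operators obey $\|\sqrt\sigma-\sqrt{\sigma'}\|_2^2\le\|\sigma-\sigma'\|_1$ [16]. An error $\xi$ in trace norm can therefore be represented by changing the purification $v$ by at most $\sqrt\xi$. For $\xi\le(c_1/2)^{2b}$, we obtain $\|v_3\|\le\gamma\lambda$ with $\gamma=2^{1-b}$.

Expand the tensor product over all emitters. Call an emitter *active* in a term if its factor is not $v_0$. The projector $\Pi$ annihilates any term with two adjacent inactive emitters. It also annihilates any term in which $v_2$ has only inactive neighbours.

A surviving term has $K+j$ active emitters for some $j\ge0$. Exactly $2j$ bonds of the cycle then join two active emitters. These bonds determine the active set up to two choices, and $v_2$ can occur only on the at most $4j$ emitters touching them. The norms of all surviving terms therefore sum to at most

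$$\sum_j2\binom{2K}{2j}[\lambda(1+\gamma)]^{K+j}(1+\kappa)^{4j}\le2\lambda^K\exp\!\big[K\gamma+2K^2\lambda(1+\gamma)(1+\kappa)^4\big]\le2\lambda^K\exp\!\big(6K^22^{-b}\big).$$

Two of these terms alternate $v_1$ with $v_0$. Each has norm $\lambda^K$, and together they form the GHZ signal, of norm $\sqrt2\,\lambda^K$. The condition $2^b\ge N^3\ge b^3$ forces $b\ge10$. The relative norm of all other terms is thus

$$\delta\le\sqrt2\,\big[\exp(6K^22^{-b})-1\big]\le\frac{1}{10N}.$$

Equation (14) now gives

$$1-F\le N^{-2},\qquad R\ge2(1-\delta)^2(A\|\chi\|)^{4K}\lambda^{2K}\ge c_1^{4N}.$$

Taking $c=\min\{c_1^4,\ c_1^2/4\}$ completes the proof.
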